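\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{On the formality of compact $3$-Sasakian manifolds}
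\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25, 55P62; Secondary 55S30, 53C26, 14E30}
\keywords{$3$-Sasakian manifolds, formality, Massey products, symplectic singularities.}

\begin{abstract}
We prove that a compact $3$-Sasakian manifold with $b_2\geq 2$ is non-formal, whatever its
dimension. The proof rests on a structure theorem: in dimension $4n+3$, the cohomology is free
over the symmetric algebra of $H^2$ up to degree $2n$. In dimension at most $11$, and in the toric
case, we conclude that formality is equivalent to $b_2\leq 1$. We also show that this equivalence
fails in dimension $15$, both for $b_2=1$ and for $b_2=0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A {\em $3$-Sasakian manifold} is a Riemannian manifold $S$, of dimension $4n+3$, whose metric cone
is hyperk\"ahler. If $S$ is compact, its three Reeb vector fields generate a locally free action of
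$\SU(2)$, and the orbit space is a quaternionic K\"ahler orbifold of positive scalar curvature.
When this orbifold is a manifold, $S$ is called {\em regular}. The basic topological restriction,
due to Galicki and Salamon \cite{GS}, is that the odd Betti numbers of $S$ vanish up to degree $2n+1$.

A manifold is {\em formal} if its de Rham algebra and its cohomology have the same minimal model.
Compact K\"ahler manifolds have this property \cite{DGMS}, but compact Sasakian manifolds need not
\cite{BFMT}. Fern\'andez, Mu\~noz and S\'anchez \cite{FMS} proved that every homogeneous $3$-Sasakian
manifold is formal, by studying the $\SO(3)$-bundles over each Wolf space. The proofs of the
LeBrun--Salamon conjecture given in the recent preprints \cite{OAI,HLW} extend their theorem to all
regular $3$-Sasakian manifolds, since these are then homogeneous. We do not use those preprints.

Much less is known in the non-regular case, where there is no classification.
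Fern\'andez, Ivanov and Mu\~noz \cite{FIM} proved that a simply connected compact $3$-Sasakian
$7$-manifold is formal if and only if $b_2\leq 1$. Their argument uses the intersection form of the
$4$-dimensional orbit space. For sphere bundles over formal manifolds, Zhou \cite{Zhou} showed that the
only obstruction to formality is the Bianchi--Massey tensor of Crowley and Nordstr\"om \cite{CN}. To
evaluate this tensor one needs the cohomology ring of the base, about which little was known in our
situation.

In this paper we study all compact $3$-Sasakian manifolds, with no assumption of regularity or symmetry.
We prove the following results.
\begin{enumerate}
\item[(A)] {\em In every dimension, a compact $3$-Sasakian manifold with $b_2\geq 2$ has a non-zero
triple Massey product, and so it is non-formal} (Theorem \ref{th:nonformal}).
\item[(B)] {\em In dimension $4n+3$, the cohomology $H^*(S)$ is a free module over $\Sym H^2(S)$ up to
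degree $2n$} (Theorem \ref{th:free}).
\item[(C)] {\em If $\dim S\leq 11$, or if $S$ is toric, then $S$ is formal if and only if $b_2(S)\leq 1$}
(Corollary \ref{cor:iff}).
\item[(D)] {\em In dimension $15$ there are non-formal compact $3$-Sasakian manifolds with $b_2=1$
(simply connected) and with $b_2=0$} (Theorems \ref{th:ex1} and \ref{th:ex0}).
\end{enumerate}
Thus one half of the criterion of \cite{FIM} holds in all dimensions, and the other half holds up to
dimension $11$ and fails in dimension $15$. Statement (B) is the key to (A). It is an analogue of
Verbitsky's theorem \cite{Verb} that $\Sym^jH^2\to H^{2j}$ is injective for $j\leq n$ on a compact
irreducible hyperk\"ahler $4n$-manifold. Its proof is algebro-geometric, and treats the cone over $S$ as an
isolated symplectic singularity.

For $b_2\leq 1$ and $\dim S\geq 15$ we obtain sufficient conditions for formality (Theorem
\ref{th:formal}), which cover the homogeneous spaces, but we do not obtain a characterization. We also
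point out that manifolds with $b_2\geq 2$ exist in dimensions $7$, $11$ and $15$ \cite{BGM}, and that we
know of none in higher dimension.

The paper is organized as follows. Sections \ref{sec:3sas} and \ref{sec:models} collect the facts that we
need on $3$-Sasakian manifolds and on Massey products. In section \ref{sec:torus} we prove (B), by bounding
the weights in the cohomology of torus bundles over the cone. Section \ref{sec:b2} contains the proof of
(A), and section \ref{sec:formal} that of (C). The examples in (D) are studied in section \ref{sec:15}.

\section{$3$-Sasakian manifolds and their cones}\label{sec:3sas}

From now on $S$ is a compact connected $3$-Sasakian manifold of dimension $4n+3$, with $n\geq 1$.
Cohomology has real coefficients unless we say otherwise. Our reference for the general theory is
\cite[Chapter 13]{BG}.

\begin{theorem}[\cite{GS}]\label{th:GS}
We have $H^j(S)=0$ for odd $j\leq 2n+1$. By Poincar\'e duality, $H^j(S)=0$ for even $j\geq 2n+2$.
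\end{theorem}

Let $O=S/\SU(2)$. It is a compact oriented orbifold of dimension $4n$. The algebra $A=H^*(O)$ is computed by
the basic forms on $S$ and satisfies Poincar\'e duality. Let $t\in A^4$ be the first Pontryagin class of the
rank three orbibundle associated to $S\to O$. It is represented by a basic form $\Omega=du$, where $u$ is the
Chern--Simons form of the natural connection. There is a Gysin sequence
$$
\cdots\longrightarrow A^{j-4}\stackrel{t}{\longrightarrow}A^j\longrightarrow H^j(S)
\stackrel{\partial}{\longrightarrow}A^{j-3}\stackrel{t}{\longrightarrow}A^{j+1}\longrightarrow\cdots,
$$
with $\partial[u\wedge\gamma+\delta]=[\gamma]$ for basic forms $\gamma,\delta$.

\begin{lemma}\label{lem:A}
The algebra $A$ is concentrated in even degrees, and the even degree part of $H^*(S)$ is
$H^{\ev}(S)=A/tA$. Multiplication by $t$ is injective on $A^j$ for $j\leq 2n-2$, and
$t\colon A^{2n-2}\to A^{2n+2}$ is an isomorphism.
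\end{lemma}

\begin{proof}
For odd $j\leq 2n+1$, Theorem \ref{th:GS} gives $A^j=tA^{j-4}$, hence $A^j=0$ by induction. The remaining odd
groups vanish by duality. For even $j$, the kernel and the cokernel of $t\colon A^j\to A^{j+4}$ are then
$H^{j+3}(S)$ and $H^{j+4}(S)$, and we apply Theorem \ref{th:GS} again.
\end{proof}

The quotient $Z=S/S^1$ by one of the Reeb flows is the twistor space of $O$. It is a Fano orbifold of complex
dimension $2n+1$, and $H^*(Z)=A\oplus\omega A$, where the K\"ahler class $\omega$ is the Chern class of the
contact line bundle and $\omega^2=t$.

The cone $U=S\times\RR^+$ is the complement of the zero section in a negative line orbibundle over $Z$.
Therefore $U$ is a smooth algebraic variety of dimension $2n+2$, and $X=U\cup\{o\}$ is a normal affine
variety with a contracting action of $\CC^*$. The hyperk\"ahler structure gives an algebraic symplectic form
$\sigma$ on $U$, of positive weight for this action. Since $Z$ is Fano, $H^1(Z)=0$ and $H^2(Z,\cO_Z)=0$. It
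follows that $H^2(U;\QQ)=H^2(S;\QQ)$ is spanned by the Chern classes of algebraic line bundles pulled back from
the projective variety $Z$.

A normal variety is called {\em symplectic} \cite{Beau} if its smooth locus carries a symplectic form which
extends to a regular $2$-form on one, hence on every, resolution. Such a variety has canonical singularities
and trivial canonical class. The variety $X$ is symplectic by Flenner's extension theorem \cite{Flenner},
because $o$ has codimension at least $4$. We will need the following result.

\begin{theorem}[{\cite[Theorem 2.5]{Kaledin}}]\label{th:Kaledin}
Let $Y$ be a symplectic variety. The normalization of an integral Poisson subscheme of $Y$, for instance of an
irreducible component of the singular locus, is a symplectic variety for the induced Poisson structure.
\end{theorem}

\section{Minimal models and Massey products}\label{sec:models}

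We refer to \cite{DGMS,FM} for minimal models. Let $(\bigwedge V,d)$ be the minimal model of the de Rham
algebra of a manifold. The manifold is {\em $s$-formal} if there are decompositions $V^i=C^i\oplus N^i$, for
$i\leq s$, such that $d$ vanishes on $C^i$, $d$ is injective on $N^i$, and each closed element of the ideal
generated by $N^{\leq s}$ in $\bigwedge V^{\leq s}$ is exact in $\bigwedge V$.

\begin{theorem}[\cite{FM}]\label{th:FM}
A compact connected orientable manifold of dimension $2m-1$ is formal if and only if it is $(m-1)$-formal.
\end{theorem}

Let $a,b,c$ be closed forms of even degree with $a\wedge b=d\xi$ and $b\wedge c=d\eta$. The {\em triple Massey
product} $\la a,b,c\ra$ is the class of $a\wedge\eta-\xi\wedge c$ modulo
$[a]H^{|b|+|c|-1}+[c]H^{|a|+|b|-1}$. On a formal manifold all these products are zero \cite{DGMS}.

\begin{lemma}\label{lem:massey}
Let $a,b,c\in A$ have positive degrees with $|a|+|b|=|b|+|c|=2n+2$, and write $ab=tp$ and $bc=tq$. Then
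$\la a,b,c\ra$ is defined on $S$ and has no indeterminacy. It is zero if and only if $aq=pc$ in $A$.
\end{lemma}

\begin{proof}
The classes $p,q$ exist by Lemma \ref{lem:A}. Represent all the classes by closed basic forms. Then
$a\wedge b=d(u\wedge p+\gamma)$ and $b\wedge c=d(u\wedge q+\delta)$, with $\gamma,\delta$ basic. So the Massey
product is represented by $u\wedge(a\wedge q-p\wedge c)$ plus a basic form, and $\partial$ sends it to $aq-pc$.
The map $\partial$ is injective in odd degrees, since $A$ is even. The indeterminacy vanishes because
$H^{2n+1}(S)=0$.
\end{proof}

\section{Torus bundles over the cone}\label{sec:torus}

We begin with the small modifications of $X$. For symplectic resolutions, the bound on the fibre in the next
lemma is well known (see \cite{Kaledin}).

\begin{lemma}\label{lem:small}
Let $\pi\colon Y\to X$ be a projective morphism from a normal variety, which is an isomorphism over $U$.
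Suppose that $F=\pi^{-1}(o)$ has codimension at least $2$ and that the action of $\CC^*$ lifts to $Y$. Then
$Y$ has finitely many singular points, and $\dim F\leq n+1$.
\end{lemma}

\begin{proof}
The form $\sigma$ extends to the smooth locus of $Y$. It is non-degenerate there, because $\sigma^{n+1}$ does not
vanish along any divisor. A resolution of $Y$ is also a resolution of $X$, so $Y$ is a symplectic variety.

An action of $\CC^*$ on a smooth projective variety is trivial on cohomology, and hence on holomorphic forms.
So on such a variety a holomorphic $2$-form of non-zero weight vanishes.

Let $B$ be the normalization of a component of the singular locus of $Y$. This locus lies in $F$, so $B$ is
projective. By Theorem \ref{th:Kaledin}, $B$ has a symplectic form which extends to an equivariant resolution.
This form is inverse to the induced Poisson bivector, so it has the same weight as $\sigma$. Thus it vanishes,
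and $B$ is a point.

Now let $G$ be a component of $F$ of positive dimension. It meets the smooth locus of $Y$. Take an equivariant
resolution of $Y$ which is an isomorphism over that locus, and then an equivariant resolution of the strict
transform of $G$. The pull-back of $\sigma$ to the latter vanishes. Hence $G$ is isotropic at its general point,
and $\dim G\leq n+1$.
\end{proof}

Let $L_1,\ldots,L_k$ be line bundles on $U$, pulled back from $Z$, whose Chern classes are linearly independent
in $H^2(U;\QQ)$. For $m\in\ZZ^k$ put $L^m=\bigotimes L_i^{m_i}$, and define
$$
R=\bigoplus_{m\in\ZZ^k}R_m,\qquad R_m=H^0(U,L^m).
$$
The ring $R$ is a domain with $R_0=\cO(X)$. It is the ring of regular functions on a principal bundle
$\widetilde U\to U$ with group $T=(\CC^*)^k$.

\begin{lemma}\label{lem:fg}
The algebra $R$ is finitely generated, and it has a grading by non-negative integers whose degree zero part is
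$\CC$.
\end{lemma}

\begin{proof}
The first statement is a standard consequence of \cite{BCHM}, and we recall why. By \cite[Corollary 1.4.3]{BCHM},
$X$ has a small $\QQ$-factorial modification $Y$. It is klt, and $K_Y\sim 0$. Let $D_i$ be a Weil divisor on $Y$
extending $L_i$, and let $H$ be a general ample divisor. As $Y$ is birational over the affine variety $X$,
each $\pm D_i-H$ is linearly equivalent to an effective divisor $E_i^\pm$. So
$\pm\varepsilon D_i\sim_\QQ K_Y+\varepsilon H+\varepsilon E_i^\pm$, and these pairs are klt for small
$\varepsilon$. The multi-section ring of such adjoint divisors is finitely generated
\cite[Corollary 1.1.9]{BCHM}. Hence $\bigoplus_m R_{\ell m}$ is finitely generated for some $\ell>0$, and so is
the domain $R$.

The group $T\times\CC^*$ acts on $R$, with invariants $H^0(Z,\cO_Z)=\CC$. A unit of $R$ lying in $R_m$ trivializes
$L^m$. So $m=0$ and it is a unit of $\cO(X)$, that is, a constant. Choose non-constant generators of $R$ which are
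weight vectors. No monomial of positive degree in them has weight zero, since its factors would be units.
Therefore some integral linear form is positive on all their weights, and it defines the grading.
\end{proof}

Put $M=\Spec R$. This is an irreducible affine cone of dimension $2n+2+k$. If $M_o$ is the fibre of $M\to X$ over
$o$, then $\widetilde U=M\setminus M_o$. The next proof uses the description of small modifications of $X$ as
quotients of open subsets of $M$, in the manner of Hu and Keel \cite{HK}.

\begin{proposition}\label{prop:M}
There is a closed subset $\Sigma\subset M_o$ of codimension at least $2n+2$ in $M$ such that $M\setminus\Sigma$ is
smooth. Moreover, $M_o$ has codimension at least $n+1$ in $M$.
\end{proposition}

\begin{proof}
Fix $T$-homogeneous generators $f_1,\ldots,f_r$ of $R$. For $I\subset\{1,\ldots,r\}$ let $f=\prod_{i\in I}f_i$, and let
$\chi\in\ZZ^k$ be the degree of $f$. Consider the quotient map
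$$
q_f\colon M_f=\Spec R[1/f]\longrightarrow Y_f=\Spec R[1/f]_0 .
$$
The variety $Y_f$ is open in $Y=\Proj_X\bigoplus_{j\geq 0}R_{j\chi}$, where $Y=X$ if $\chi=0$. By
\cite[Lemma 6.2]{KM}, $Y$ is normal and $Y\to X$ has no exceptional divisors. So Lemma \ref{lem:small} applies to $Y$.

We claim that $q_f$ is a principal $T$-bundle over the smooth locus of $Y_f$. Let $Y'\subset Y_f$ be a smooth principal
open subset. The line bundles $L_i$ extend from $Y'\cap U$ to line bundles $\overline L_i$ on $Y'$. Since
$Y'\setminus U$ has codimension at least $2$,
$$
\cO(q_f^{-1}(Y'))=\bigoplus_m H^0(Y'\cap U,L^m)=\bigoplus_m H^0(Y',\overline L{}^{\,m}),
$$
and the claim follows. Thus $M$ is smooth over the smooth locus of $Y_f$, and the part of $M_o$ over that locus has
dimension at most $n+1+k$.

Over each of the finitely many singular points of $Y_f$ there is exactly one $T$-orbit which is closed in $M_f$. Let
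$\Sigma$ be the closure in $M$ of the union of these orbits, for all $I$. Then $\Sigma\subset M_o$ and $\dim\Sigma\leq k$.

Given $z\in M\setminus\Sigma$, take $I=\{i\mid f_i(z)\neq 0\}$. In the coordinates $f_1,\ldots,f_r$, the orbit of $z$ is a
coset of a subtorus of $(\CC^*)^I\times\{0\}$, so it is closed in $M_f$. Therefore $q_f(z)$ is a smooth point of $Y_f$.
This proves that $M\setminus\Sigma$ is smooth and that $\dim M_o\leq n+1+k$.
\end{proof}

\begin{proposition}\label{prop:weights}
For $j\leq 2n$, the mixed Hodge structure $H^j(\widetilde U;\QQ)$ has weights at most $j$.
\end{proposition}

\begin{proof}
We use intersection cohomology with its mixed Hodge structure \cite{Saito}. The restriction maps
$$
IH^j(M)\longrightarrow H^j(M\setminus\Sigma)\longrightarrow H^j(\widetilde U)
$$
are morphisms of mixed Hodge structures. The first one is an isomorphism for $j<\operatorname{codim}\Sigma$, by the
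support conditions for the intersection complex. The second one is an isomorphism for $j\leq 2n$, because we remove from a
manifold a subvariety of real codimension at least $2n+2$.

By Lemma \ref{lem:fg}, an action of $\CC^*$ contracts $M$ to its vertex. So $IH^j(M)$ is the $j$-th stalk cohomology of the
intersection complex at the vertex, the complex being normalized to restrict to $\QQ$ on the smooth locus. This complex is
pure of weight zero, and restriction to a point does not increase weights \cite{Saito}. Hence $IH^j(M)$ has weights at most $j$.
\end{proof}

\begin{theorem}\label{th:free}
Let $S$ be a compact $3$-Sasakian manifold of dimension $4n+3$, and let $Q$ be a graded complement in $H^*(S)$ of the ideal
generated by $H^2(S)$. Then the product map
$$
\Sym H^2(S)\otimes Q\longrightarrow H^*(S)
$$
is an isomorphism in degrees at most $2n$.
\end{theorem}

\begin{proof}
Choose $L_1,\ldots,L_k$ whose Chern classes $x_1,\ldots,x_k$ are a basis of $H^2(S;\QQ)$. Let $\widetilde U_i$ be the torus bundle
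defined by $L_1,\ldots,L_i$, with $\widetilde U_0=U$. The $\CC^*$-bundle $\widetilde U_i\to\widetilde U_{i-1}$ gives an exact
sequence of mixed Hodge structures
$$
H^j(\widetilde U_{i-1})\longrightarrow H^j(\widetilde U_i)\longrightarrow H^{j-1}(\widetilde U_{i-1})(-1)
\stackrel{x_i}{\longrightarrow}H^{j+1}(\widetilde U_{i-1}).
$$
The third term has weights at least $j+1$, since $\widetilde U_{i-1}$ is smooth. By Proposition \ref{prop:weights}, the middle map is
zero for $j\leq 2n$. Thus $x_i$ is injective on $H^{\leq 2n-1}(\widetilde U_{i-1})$, and
$H^*(\widetilde U_i)=H^*(\widetilde U_{i-1})/(x_i)$ in degrees at most $2n$.

By induction on $i$, the Poincar\'e series of $Q$ agrees up to degree $2n$ with that of $H^*(S)$ multiplied by $(1-q^2)^k$. So the
product map, which is surjective by the definition of $Q$, is a map between spaces of equal dimension in each degree at most $2n$.
\end{proof}

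\begin{corollary}\label{cor:free}
Let $x,y\in H^2(S)$.
\begin{enumerate}
\item[i)] If $x\neq 0$, then $x\colon H^{j}(S)\to H^{j+2}(S)$ is injective for $j\leq 2n-2$.
\item[ii)] If $x,y$ are linearly independent, then $y^n\notin x\,H^{2n-2}(S)$.
\item[iii)] For $1\leq j\leq n$ we have $b_{2j}(S)\geq\binom{b_2(S)+j-1}{j}$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:toric}
The range in Theorem \ref{th:free} is optimal, as $H^{2n+2}(S)=0$. We call $S$ {\em toric} if it is a $3$-Sasakian reduction of a
sphere by a torus. If the torus has rank $k$, Bielawski \cite{Biel} proved that $b_{2j}(S)=\binom{k+j-1}{j}$ for $1\leq j\leq n$. So iii)
is sharp, and in this case $H^{\ev}(S)$ is generated by $H^2(S)$.
\end{remark}

\section{$3$-Sasakian manifolds with $b_2\geq 2$}\label{sec:b2}

Recall from Lemma \ref{lem:A} that $A^2=H^2(S)$.

\begin{lemma}\label{lem:inj}
If $x\in A^2$ is non-zero, then $x\colon A^{2n-2}\to A^{2n}$ is injective and $x\colon A^{2n}\to A^{2n+2}$ is surjective.
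\end{lemma}

\begin{proof}
Suppose that $xc=0$ with $0\neq c\in A^{2n-2}$. Write $c=t^jc'$ with $c'\notin tA$. By Lemma \ref{lem:A}, $t^jxc'=0$ implies $xc'=0$.
As $c'$ is non-zero in $H^*(S)$, this contradicts Corollary \ref{cor:free} i). The second map is the transpose of the first under
Poincar\'e duality.
\end{proof}

\begin{theorem}\label{th:nonformal}
Let $S$ be a compact $3$-Sasakian manifold of dimension $4n+3$, and let $x,y\in H^2(S)$ be linearly independent. Then there is
$b\in H^{2n}(S)$ such that the Massey product $\la x,b,y\ra\in H^{2n+3}(S)$ is non-zero. In particular, if $b_2(S)\geq 2$, then $S$ is non-formal.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:inj} there is $b\in A^{2n}$ with $xb=t\,y^{n-1}$. Write $by=tq$. If $\la x,b,y\ra$ were zero, Lemma \ref{lem:massey} would give
$xq=y^n$ in $A$, and hence in $H^*(S)$. This is impossible by Corollary \ref{cor:free} ii).
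\end{proof}

\begin{remark}
For $n=1$ this is the Massey product found in \cite{FIM}. For general $n$, the argument shows that the operators $xt^{-1}y$ and $yt^{-1}x$ on
$A^{2n}$ are different. A similar failure of commutativity underlies M\"oller's bound \cite{Moller} for cubature formulae of centrally
symmetric measures.
\end{remark}

\section{Formal $3$-Sasakian manifolds}\label{sec:formal}

\begin{theorem}\label{th:formal}
A compact $3$-Sasakian manifold $S$ of dimension $4n+3$ is formal in each of the following cases:
\begin{enumerate}
\item the ring $H^{\ev}(S)$ is a complete intersection;
\item $b_2(S)\leq 1$, and $b_{2j}(S)=b_2(S)$ whenever $2\leq 2j\leq n+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $P=H^{\ev}(S)=\RR[z_1,\ldots,z_r]/(f_1,\ldots,f_r)$, where the $f_i$ form a regular sequence. By Poincar\'e duality, the odd part of
$H^*(S)$ is the $P$-module dual to $P$. As $P$ is Gorenstein, this module is free on one generator $w$. Choose closed forms representing the
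$z_i$ and $w$, and primitives of the forms $f_i(z)$. They define a morphism from $\bigwedge(z_i,v_i,w)$, with $dv_i=f_i$, to the de Rham algebra of $S$.
The source projects quasi-isomorphically onto $(P\otimes\bigwedge(w),0)$. So the morphism is a quasi-isomorphism, and $S$ is formal.

(2) If $b_2(S)=0$, the cohomology vanishes in degrees $1,\ldots,n+1$. The minimal model then has no non-closed generators of degree at most $2n+1$,
and $S$ is formal by Theorem \ref{th:FM}.

Suppose that $H^2(S)=\la x\ra$. Let $z_0=1,z_1,\ldots,z_r$ be a homogeneous basis of the even part of the space $Q$ of Theorem \ref{th:free}, with
$|z_i|=2k_i\leq 2n$. By hypothesis, $2k_i>n+1$ for $i\geq 1$. Put $C=\la x,z_1,\ldots,z_r\ra$. A product $z_iz_j$ with $i,j\geq 1$ has degree greater than
$2n+2$. So $\bigwedge C\to H^*(S)$ is an isomorphism in degrees at most $2n+1$, and it is zero in degree $2n+2$. Therefore the minimal model has
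$V^{\leq 2n+1}=C\oplus N$, where
$$
N=\la v_0,\ldots,v_r\ra,\qquad |v_i|=2n+1,\qquad dv_i=x^{n+1-k_i}z_i,
$$
and the $dv_i$ are a basis of $(\bigwedge C)^{2n+2}$.

Let $\gamma$ be a closed element of the ideal generated by $N$ in $\bigwedge(C\oplus N)$. We may assume that it is homogeneous, both in degree and in its word
length $\ell\geq 1$ in $N$. If $\ell\geq 2$, its degree is either even and at least $4n+2$, or greater than $4n+3$. Hence $\gamma$ is exact.

Let $\ell=1$, and suppose first that $|\gamma|=4n+3$. Then $\gamma=\sum c_{ij}\,dv_i\cdot v_j$. The monomials $dv_i\cdot dv_j$, for $i\leq j$, are distinct. So
$d\gamma=0$ forces $c_{ij}=-c_{ji}$, and $\gamma=d\big(\sum_{i<j}c_{ij}v_iv_j\big)$. In any other degree, it follows that the product of $\gamma$ with each element of
$\bigwedge C$ of complementary degree is exact. Since $\bigwedge C\to H^{\ev}(S)$ is surjective, $\gamma$ is exact by Poincar\'e duality. Thus $S$ is $(2n+1)$-formal,
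and Theorem \ref{th:FM} completes the proof.
\end{proof}

For each homogeneous $3$-Sasakian manifold, the computations of \cite{FMS} present $H^{\ev}(S)$ as a complete intersection with at most two generators. So these
spaces fall under case (1).

\begin{corollary}\label{cor:iff}
Let $S$ be a compact $3$-Sasakian manifold which is toric or has dimension at most $11$. Then $S$ is formal if and only if $b_2(S)\leq 1$.
\end{corollary}

\begin{proof}
One implication is Theorem \ref{th:nonformal}. Conversely, if $b_2(S)\leq 1$, then condition (2) of Theorem \ref{th:formal} holds. This is clear for $n\leq 2$, and it
follows from Remark \ref{rem:toric} in the toric case.
\end{proof}

\section{Non-formal $3$-Sasakian manifolds of dimension $15$}\label{sec:15}

In this section $n=3$. By Lemma \ref{lem:A}, the formula $ab=t\,(a\circ b)$ defines a commutative product $\circ$ on $A^4$, with unit $t$. Lemma \ref{lem:massey} gives
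the following test.

\begin{lemma}\label{lem:assoc}
For $a,b,c\in A^4$, the Massey product $\la a,b,c\ra$ is zero if and only if $a\circ(b\circ c)=(a\circ b)\circ c$. So if $S$ is formal, then $\circ$ is associative.
\end{lemma}

\subsection{An example with $b_2=1$}
Let $S'=\SO(8)/(\SO(4)\times\Sp(1))$, which lies over the Wolf space $O'=\widetilde{\mathbb{G}r}_4(\RR^8)$. It is simply connected, with $b_2=b_3=0$ and $b_4=2$
\cite{FMS}. Consider the circle in the maximal torus of $\SO(8)$ with weights $\rho=(3,2,1,0)$, and let $W\subset S'$ be the zero set of its $3$-Sasakian moment map.
Boyer, Galicki and Piccinni proved that $S=W/S^1$ is a smooth compact $3$-Sasakian manifold of dimension $15$. It is the manifold $\mathcal{M}(0,1,2,3)$ of
\cite[Theorem D]{BGP}.

The cone over $S'$ is the minimal nilpotent orbit $\cN\subset\mathfrak{so}(8,\CC)$, of dimension $10$, and the twistor space is $Z'=\mathbb{P}(\cN)$ \cite{Swann}. Write
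$v_\alpha$ for the component of $v\in\cN$ in the root space of $\alpha$. The complex moment map is $\la v,\rho\ra$, and the real moment map is a positive multiple of
$\sum_\alpha\alpha(\rho)|v_\alpha|^2$. Note that $\alpha(\rho)$ is the height of the root $\alpha$.

\begin{lemma}\label{lem:betti}
The manifold $S$ is simply connected, with $b_2(S)=1$ and $b_4(S)=3$.
\end{lemma}

\begin{proof}
The fixed vectors of the circle form a Cartan subalgebra, which does not meet $\cN$. So $\cN_0=\cN\cap\rho^\perp$ is smooth, and $Z_0=\mathbb{P}(\cN_0)$ is a smooth
hyperplane section of $Z'$, of dimension $8$. By the Lefschetz theorem, $\cN_0\subset\cN$ induces isomorphisms on $\pi_j$ for $j\leq 7$.

Let $\mathfrak n^\pm$ be the sums of the positive and of the negative root spaces. A nilpotent element outside $\mathfrak n^+\cup\mathfrak n^-$ has non-zero components of both
signs. Hence its orbit under the subgroup $\RR^+$ of the complexified circle meets the zero set of the real moment map exactly once. It follows that $W$ is a deformation
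retract of $\cN_0\setminus(\mathfrak n^+\cup\mathfrak n^-)$. The varieties $\cN\cap\mathfrak n^\pm$ are Lagrangian in $\cN$ \cite[Theorem 3.3.7]{CG}, so they have codimension $4$ in
$\cN_0$. Therefore $W\subset S'$ induces isomorphisms on $\pi_j$ for $j\leq 6$. Thus $W$ is simply connected, with $b_2=b_3=0$ and $b_4=2$. The lemma follows from the Gysin
sequence of $W\to S$.
\end{proof}

\begin{theorem}\label{th:ex1}
The simply connected $3$-Sasakian $15$-manifold $S=\mathcal{M}(0,1,2,3)$ has $b_2(S)=1$ and is non-formal.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:betti}, $\dim A^4=4$. Equivariant classes of $O'$ restrict to classes of $O$. Let $x\in A^2$ come from the generator of $H^2_{S^1}(\mathrm{pt})$, and put $s=x^2$.
The isotropy group of $O'$ has four local factors $\SU(2)$, which define four bundles of rank three. Their equivariant Pontryagin classes give $t,a_1,a_2,a_3\in A^4$, where $t$
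corresponds to the bundle $S'\to O'$.

We compute the cubic form of $A^4$ by localization. The twistor space $Z$ of $S$ is the symplectic reduction of $Z_0$ by the circle. The fixed points in $Z_0$ are the $24$ root
lines, and the moment map is positive at those of the positive roots. A positive root $\alpha$ is orthogonal to exactly three positive roots $\alpha^{(1)},\alpha^{(2)},\alpha^{(3)}$. We
label them so that $\frac12(\alpha+\alpha^{(i)})$ is a weight of the $i$-th of the three $8$-dimensional representations of $\mathrm{Spin}(8)$. Then $(\alpha^{(i)})^{(i)}=\alpha$. At the fixed
point of $\alpha$, setting $x=1$, we have
$$
\omega=\pm\alpha(\rho),\qquad t=\alpha(\rho)^2,\qquad a_i=\alpha^{(i)}(\rho)^2,
$$
with a sign that does not depend on $\alpha$. The tangent space of $Z_0$ at this point is the contact hyperplane of $Z'$. Its weights are the eight roots
$\frac12(-\alpha\pm\alpha^{(1)}\pm\alpha^{(2)}\pm\alpha^{(3)})$, and we denote by $\epsilon_\alpha$ the product of their values at $\rho$.

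By Kalkman's formula \cite{Kalkman}, an integral over the reduction is, up to a fixed non-zero constant, the sum of the local contributions of the fixed points with positive
moment. We apply it to $\omega h$, where $h$ is a cubic polynomial in $s,t,a_1,a_2,a_3$. After rescaling the integral on $O$, we get
\begin{equation}\label{eq:loc}
\int_O h=\sum_{\alpha>0}w_\alpha\,h|_\alpha,\qquad w_\alpha=4320\,\frac{\alpha(\rho)}{\epsilon_\alpha}.
\end{equation}
The positive roots form three orthogonal frames $\{e_i\pm e_j,e_k\pm e_l\}$, and $\epsilon_\alpha$ depends only on the frame. The data are as follows. Each entry of the fifth column stands
for three fixed points, obtained by permuting $a_1,a_2,a_3$ cyclically.
$$
\begin{array}{c|r|cr|cr}
\text{heights}&\epsilon_\alpha&(t;a_1,a_2,a_3)&w_\alpha&(t;a_1,a_2,a_3)&w_\alpha\\ \hline
5,1,1,1&864&(25;1,1,1)&25&(1;25,1,1)&5\\
4,2,2,2&-135&(16;4,4,4)&-128&(4;16,4,4)&-64\\
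1,3,3,3&160&(1;9,9,9)&27&(9;1,9,9)&81
\end{array}
$$
Put $e=a_1-a_2$ and $e'=a_1+a_2-2a_3$. From \eqref{eq:loc} we obtain
\begin{gather*}
\int s^3=-10,\qquad\int s^2t=38,\qquad\int st^2=-490,\qquad\int t^3=31238,\\
\int se^2=-2304,\qquad\int te^2=25344,\qquad\int te'^2=3\cdot 25344 .
\end{gather*}
The table is symmetric in $a_1,a_2,a_3$. So the integrals of $e$ and $e'$ against quadratic polynomials in $s,t$ vanish, and so do $\int see'$ and $\int tee'$.

Thus the form $g(a,b)=\int tab$ is non-degenerate on the classes $s,t,e,e'$, which are therefore a basis of $A^4$. Since $g(a\circ b,c)=\int abc$, we find
$$
s\circ e=-\frac{1}{11}\,e,\qquad s\circ s=-\frac{85s+t}{274}.
$$
Consequently,
$$
s\circ(s\circ e)=\frac{1}{121}\,e\neq\frac{37}{1507}\,e=(s\circ s)\circ e .
$$
By Lemma \ref{lem:assoc}, the Massey product $\la x^2,x^2,e\ra$ is non-zero.
\end{proof}

\subsection{An example with $b_2=0$}
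Let $T^8\subset\Sp(8)$ be the diagonal torus, acting on $S^{31}\subset\HH^8$ by left multiplication. Boyer, Galicki and Mann \cite{BGM} constructed subtori $K\subset T^8$ of rank $4$ which
act freely on the zero set of their moment map,
$$
W=\Big\{h\in S^{31}\ \Big|\ \sum_{r=1}^8\lambda_r\otimes\bar h_r\,i\,h_r=0\Big\},
$$
where $\lambda_1,\ldots,\lambda_8\in\ZZ^4$ are the weights of $K$. Fix such a torus. The toric manifold $S=W/K$ has dimension $15$ and $b_2(S)=4$. Left multiplication by the quaternion $j$
preserves $W$ and acts on $K$ by inversion. So it induces an automorphism $\iota$ of the $3$-Sasakian manifold $S$.

\begin{lemma}\label{lem:iota}
The map $\iota$ is an involution without fixed points, and it acts as $-1$ on $H^2(S)$.
\end{lemma}

\begin{proof}
Any five weights satisfy a linear relation, so there is a point of $W$ supported on the corresponding coordinates. As $K$ acts freely, these five weights generate $\ZZ^4$. Hence, modulo $2$, each
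hyperplane of $\mathbb{F}_2^4$ contains at most four of the weights. If a plane contains $r$ of them, the three hyperplanes through it give $8-r\leq 3(4-r)$, that is, $r\leq 2$. So any three weights are
independent modulo $2$, and their reductions form a set $B$ of eight vectors which is disjoint from $B+B$. The complement of $B$ then equals $B+b$ for every $b\in B$, so it is a subgroup of index two. Thus
some linear form is odd on all the weights, which means that $-1\in K$. This gives $\iota^2=1$. For $\tau\in K$ we have $(j\tau)^2=-1$, so $j\tau$ fixes no point of $S^{31}$, and $\iota$ has no fixed points.

The orbit space $W/T^8$ is a sphere in the $12$-dimensional space of solutions $v\in(\operatorname{Im}\HH)^8$ of $\sum\lambda_r\otimes v_r=0$, and the stabilizers are tori. Hence $H^1_{T^8}(W)=0$, and restriction
to an orbit embeds $H^1(W)$ in $H^1(T^8)$. Each coordinate circle has a fixed point in $W$, so $H^1(W)=0$. The four characteristic classes of $W\to S$ are therefore a basis of $H^2(S)$, and $\iota$ changes their signs.
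\end{proof}

\begin{theorem}\label{th:ex0}
The $3$-Sasakian $15$-manifold $S/\iota$ has $b_2=0$ and is non-formal.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:iota}, $b_2(S/\iota)=0$. The cohomology of its orbit space is the invariant subalgebra $A^\iota$, where $A$ is the algebra attached to $S$. By Lemma \ref{lem:assoc}, it is enough to show that $\circ$ is
not associative on $(A^4)^\iota$.

First we check that $a^2\neq 0$ for every non-zero $a\in A^6$. By Remark \ref{rem:toric}, $H^*(Z)$ is generated in degree two, so all its classes have type $(p,p)$. By the hard Lefschetz theorem on $Z$, the map
$t^2\colon A^2\to A^{10}$ is an isomorphism. So we can write $a=a'+ta''$ with $ta'=0$. The classes $a'\in H^6(Z)$ and $a''\in H^2(Z)$ are primitive, and the Hodge--Riemann relations give
$$
\int_Z\omega a^2=\int_Z\omega a'^2+\int_Z\omega^5a''^2<0 .
$$

Let $x,y\in A^2$ be linearly independent. The classes $x^2,xy,y^2$ are invariant. If $x^2\circ c=0$ with $c\in A^4$, then $(xc)^2=0$. So $xc=0$, and $c=0$ by Lemma \ref{lem:inj}. Thus $c\mapsto x^2\circ c$ is an automorphism of
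$(A^4)^\iota$, and there is an invariant class $q$ with $x^2\circ q=xy\circ y^2$. Put $a=y^3-xq\in A^6$. Then $xa=0$, and $a\neq 0$ by Corollary \ref{cor:free} ii).

Suppose that $\circ$ is associative on $(A^4)^\iota$. Since $x^2\circ y^2=xy\circ xy$, we get
$$
x^2\circ(y^2\circ y^2)=xy\circ(xy\circ y^2)=xy\circ(x^2\circ q)=x^2\circ(xy\circ q).
$$
Hence $y^2\circ y^2=xy\circ q$, that is, $ya=0$. But then $a^2=(ya)y^2-(xa)q=0$, which is a contradiction.
\end{proof}

\end{document}
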